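\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, mathabx, enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubsetneq}
\newcommand{\trans}{\pitchfork}

\title[Central extensions, finite orbits, and HHG]{Central extensions, finite orbits,\\ and hierarchical hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

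\begin{document}

\begin{abstract}
Fournier-Facio, Mangioni, and Sisto showed that a central extension of a hierarchically hyperbolic group (HHG), with finitely generated kernel, is a HHG exactly when its Euler class is bounded. We give a short proof directly from the axioms, in which one counting argument replaces the classification of automorphisms, the structure theory of invariant quasilines, and the distance formula. The same tools show that the quotient of a HHG by a finitely generated central subgroup is virtually a HHG, with no assumption of clean containers.
\end{abstract}
\maketitle

\section{Introduction}
Let $1\to K\to E\to G\to 1$ be a central extension. Here and throughout, $K$ is finitely generated. The extension is \emph{bounded} if its Euler class in $H^2(G;K)$ has a representative taking finitely many values. Fournier-Facio, Mangioni, and Sisto discovered that this condition decides whether the extension preserves hierarchical hyperbolicity, in the sense of Behrstock, Hagen, and Sisto \cite{HHS_I,HHS_II}. Our purpose is to give a simpler proof of their result \cite[Theorem 1.3]{FMS}:

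\begin{thm}[see Theorem~\ref{thm:main}]\label{intro:iff}
Suppose that $G$ is a hierarchically hyperbolic group (HHG). A central extension $E$ of $G$ by a finitely generated group is a HHG if and only if it is bounded.
\end{thm}

As in \cite[Theorem 1.4]{FMS}, one direction holds for an arbitrary base:

\begin{thm}[see Theorem~\ref{thm:main}]\label{intro:bounded}
For every finitely generated central subgroup $K$ of a HHG $E$, the extension $1\to K\to E\to E/K\to 1$ is bounded.
\end{thm}

A HHG comes with projections to a family of hyperbolic spaces, indexed by a typically infinite set of \emph{domains}. The difficulty in Theorem~\ref{intro:bounded} is to find finitely many domains, permuted by $E$, which together detect all of $K$. In \cite{FMS} these are supplied by the classification of automorphisms through their bigsets \cite[Section 6]{DHS}. The other domains are then controlled using the results on invariant quasilines from \cite[Section 3]{ANS}, and the distance formula \cite[Theorem 4.5]{HHS_II} assembles the estimates. We replace all of this by Lemma~\ref{lem:count}, whose proof takes two paragraphs. As a result, our proof of Theorem~\ref{intro:iff} quotes no theorem about hierarchically hyperbolic spaces. Moreover, the proof of Theorem~\ref{intro:bounded} never mentions orthogonality, containers, relative projections, consistency, bounded geodesic image, or partial realisation.

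The third result on central extensions of HHG in \cite{FMS} concerns the quotient. Our tools recover it, and remove the hypothesis of \emph{clean containers} from \cite[Theorem 1.5]{FMS}:

\begin{thm}[see Theorem~\ref{thm:quotient}]\label{intro:quotient}
Every finitely generated central subgroup $K$ of a HHG $E$ lies in a finite-index subgroup $E'\le E$ for which $E'/K$ is a HHG.
\end{thm}

One cannot always take $E'=E$, since the $(3,3,3)$ triangle group is not a HHG while its product with $\Z$ is \cite{PS}.

\begin{rem}
Tao and Wan proved an analogue of Theorem~\ref{intro:iff} for suitable proper actions on finite products of hyperbolic spaces \cite{TW}; there, having finitely many factors is a hypothesis. Azuelos and Hagen, in their work on a coarse flat torus theorem, extended Theorem~\ref{intro:bounded} to the setting of hierarchically semisimple actions, and in particular to all subgroups of HHG \cite{AH}. Our argument uses that there are finitely many orbits of domains, and does not give that generalisation.
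\end{rem}

\subsection*{Outline of sections and arguments}
Section~\ref{sec:qm} contains two known facts, with short proofs. The first reduces boundedness to finding a quasimorphism to $\R^m$, on a finite-index subgroup of $E$, which is proper on the kernel. The second extracts a quasimorphism from a cobounded action on a hyperbolic space in which the centre has unbounded orbits.

\par\medskip
Section~\ref{sec:HHG} proves Theorems~\ref{intro:iff} and~\ref{intro:bounded}. The new step is the following. Among the orbits of domains in which a given set of central elements has unbounded projections, take one that is highest for nesting. The large links axiom bounds the number of domains of this orbit in which a single element of the set is long. On the other hand, a central element which is very long in $U$ is also long in $gU$ for all short $g$. Hence the orbit is finite. The closest precedent is the construction of eyries by Petyt and Spriano \cite{PS}, who also play many translates of a domain against the passing-up lemma \cite[Lemma 2.5]{HHS_II}. They produce their translates using transversality and consistency, whereas for central elements the triangle inequality is enough.

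For the other direction of Theorem~\ref{intro:iff} we keep the idea of \cite[Corollary 4.3]{HRSS} and \cite[Proposition 5.14]{AHPZ}, on which \cite{FMS} relies: a quasimorphism gives a quasiline, which is added to the structure as an orthogonal factor. We prove what is needed in Proposition~\ref{prop:add}, in a form that serves for both extensions and quotients.

\par\medskip
Section~\ref{sec:quot} proves Theorem~\ref{intro:quotient}, and is not needed for the other two theorems. We collapse every quasiline along which $K$ translates, divide by $K$, and restore the missing directions with Proposition~\ref{prop:add}. That proposition creates its own containers, which is why the original ones need not be clean.

\section{Bounded extensions and proper quasimorphisms}\label{sec:qm}

\begin{notn}
We write $a\sim b$ if $|a-b|$ is bounded independently of the variables involved. A map from a set to $\R^m$, where $m\ge0$, is \emph{proper} if bounded sets have finite preimages, and \emph{coarsely onto} if its image is $C$-dense for some $C$.
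\end{notn}

\begin{defn}
A map $\Phi$ from a group to $\R^m$ is a \emph{quasimorphism} if its \emph{defect} $\sup_{g,h}|\Phi(gh)-\Phi(g)-\Phi(h)|$ is finite. It is \emph{homogeneous} if $\Phi(g^n)=n\Phi(g)$ for all $g$ and all $n\in\Z$.
\end{defn}

Every quasimorphism $\Phi$ is at bounded distance from a homogeneous one, its \emph{homogenisation} $g\mapsto\lim_n\Phi(g^n)/n$ \cite[Lemma 2.21]{calegari}. If $\Phi$ is homogeneous and $g,h$ commute, then $\Phi(gh)=\Phi(g)+\Phi(h)$, as one sees by applying the defect bound to $g^n,h^n$ and dividing by $n$.

The representatives of the Euler class are exactly the cocycles $\omega_s(g,h)=s(g)s(h)s(gh)^{-1}$, where $s\colon G\to E$ is a set-theoretic section \cite[Chapter IV.3]{brown}. The following criterion is a variant of \cite[Proposition 2.9]{FMS} and \cite[Proposition 5.5]{TW}.

\begin{prop}\label{prop:qm}
For a central extension $1\to K\to E\to G\to 1$, the following conditions are equivalent.
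\begin{enumerate}
\item The extension is bounded.
\item Some homogeneous quasimorphism $E\to\R^m$ is proper and coarsely onto when restricted to $K$.
\item For some finite-index subgroup $E'\le E$, some homogeneous quasimorphism $E'\to\R^n$ is proper on $K\cap E'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2): If $\omega_s$ takes finitely many values, then $ks(g)\mapsto k\otimes1$ is a quasimorphism $E\to K\otimes\R$. Its homogenisation restricts to the natural map $K\to K\otimes\R$, which is proper and coarsely onto because $K$ is finitely generated.

(2)$\Rightarrow$(1): Call the quasimorphism $\Phi$. Since $\Phi|_K$ is coarsely onto and $\Phi(ke)=\Phi(k)+\Phi(e)$ for $k\in K$, there is a section $s$ such that $\Phi\circ s$ is bounded. Then $\Phi\circ\omega_s$ is bounded, so $\omega_s$ takes finitely many values by properness.

(2)$\Leftrightarrow$(3): One direction is trivial, and the other is the usual transfer. Let $\Phi$ be as in (3), and let $T$ be a set of representatives for $E/E'$. For $g\in E$ and $t\in T$ write $gt=(g\cdot t)\,c(g,t)$, with $g\cdot t\in T$ and $c(g,t)\in E'$. As $c(gh,t)=c(g,h\cdot t)\,c(h,t)$ and $h$ permutes $T$, the map
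\[g\mapsto\sum_{t\in T}\Phi(c(g,t))\]
is a quasimorphism on $E$. It equals $|T|\Phi$ on $K\cap E'$, and so does its homogenisation $\Theta$. Thus $\Theta|_K$ is a homomorphism which is proper on a finite-index subgroup, hence proper. Now compose $\Theta$ with a linear retraction onto the span of $\Theta(K)$.
\end{proof}

The next lemma produces the Busemann quasimorphism \cite[Section 4.1]{Manning}. In \cite{FMS} its conclusion is obtained from the classification of actions on hyperbolic spaces, following \cite[Lemma 4.20]{ABO}. We only use the four-point condition \cite[III.H.1.20--22]{BH}: a hyperbolic space has a constant $\epsilon$ such that, of the three sums $\dist(a,b)+\dist(c,d)$ obtained by pairing up four points, the two largest differ by at most $2\epsilon$. Equivalently, Gromov products at any basepoint satisfy $(a|c)\ge\min\{(a|b),(b|c)\}-\epsilon$.

\begin{lemma}\label{lem:busemann}
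Let a countable group $H$ act coboundedly by isometries on a geodesic hyperbolic space $Y$. Fix $y\in Y$ and set $\|g\|=\dist(y,gy)$. If $\|\cdot\|$ is unbounded on the centre of $H$, then there is a homogeneous quasimorphism $\phi\colon H\to\R$ with $|\phi(g)|\sim\|g\|$.
\end{lemma}

\begin{proof}
Choose central elements $k_n$ with $\|k_n\|\to\infty$. Since $\bigl|\|gk_n\|-\|k_n\|\bigr|\le\|g\|$, after passing to a subsequence the limit
\[\psi(g)=\lim_{n\to\infty}\bigl(\|gk_n\|-\|k_n\|\bigr)\]
exists for every $g$, and $|\psi(g)|\le\|g\|$. Write $k=k_n$. As $k$ is central, the three sums for the points $g^{-1}y,\,y,\,ky,\,hky$ are
\[\|ghk\|+\|k\|,\qquad\|gk\|+\|hk\|,\qquad\|g\|+\|h\|.\]
For large $n$ the first two are the largest, so $\psi$ is a quasimorphism of defect at most $2\epsilon$.

Let $Hy$ be $R$-dense in $Y$. Choosing $py$ within $R$ of the midpoint of a geodesic $[y,ky]$, we can write $k=pq=qp$, where $\|p\|$ and $\|q\|$ are within $R$ of $\|k\|/2$. The Gromov products $(g|h)=\frac12(\|g\|+\|h\|-\|g^{-1}h\|)$ then satisfy
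\[(p|q^{-1})\le R,\qquad(p|k)\ge\|k\|/2-R,\qquad(k^{-1}|q^{-1})\ge\|k\|/2-R.\]
For every $g\in H$, hyperbolicity gives
\[\min\{(p|k),\,(k|g),\,(g|k^{-1}),\,(k^{-1}|q^{-1})\}\le(p|q^{-1})+2\epsilon\le R+2\epsilon.\]
As $n\to\infty$, the two outer terms of the minimum diverge, and the two inner ones tend to $\frac12(\|g\|-\psi(g^{-1}))$ and $\frac12(\|g\|-\psi(g))$. Hence $\max\{\psi(g),\psi(g^{-1})\}\ge\|g\|-2R-4\epsilon$, and the homogenisation of $\psi$ is as required.
\end{proof}

\section{Central extensions of hierarchically hyperbolic groups}\label{sec:HHG}
We start with the definition of a HHG, from which it is convenient to separate the uniqueness axiom.

\begin{defn}[Weak structure]\label{defn:weak}
Let $\Gamma$ be a finitely generated group, with word length $|\cdot|$. A \emph{weak structure} on $\Gamma$, with constant a positive integer $\delta$, consists of the following data.
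\begin{itemize}
\item A set $\frakS$ of \emph{domains}, with a partial order $\nest$ (\emph{nesting}) and a symmetric relation $\perp$ (\emph{orthogonality}). Domains which are neither comparable nor orthogonal are \emph{transverse}, written $V\trans W$.
\item For each domain $W$, a geodesic $\delta$-hyperbolic space $\CC W$ with non-empty subsets of diameter at most $\delta$: a set $\pi_W(g)$ for each $g\in\Gamma$, and a set $\rho^V_W$ whenever $V\propnest W$ or $V\trans W$.
\item An action of $\Gamma$ on $\frakS$ which preserves the relations and has finitely many orbits, and an action on $\bigsqcup_W\CC W$ by isometries $g\colon\CC W\to\CC(gW)$, such that $g\pi_W(h)=\pi_{gW}(gh)$ and $g\rho^V_W=\rho^{gV}_{gW}$.
\end{itemize}
Let $\dist_W$ be the Hausdorff distance in $\CC W$, inside which we abbreviate $\pi_W(g)$ to $g$. We require the following for all $g,h\in\Gamma$ and all domains.
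\begin{enumerate}
\item \textbf{(Projections.)} $\dist_W(g,h)\le\delta|g^{-1}h|$, and $\pi_W(\Gamma)$ is $\delta$-dense in $\CC W$.
\item \textbf{(Nesting.)} If non-empty, $\frakS$ has a largest element $S$. Chains have at most $\delta$ elements.
\item \textbf{(Orthogonality.)} Orthogonal domains are incomparable, and $U\nest V\perp W$ implies $U\perp W$.
\item \textbf{(Containers.)} If $V\nest W$ and some domain nested in $W$ is orthogonal to $V$, then all such domains are nested in a single $Q\propnest W$.
\item \textbf{(Consistency.)} If $V\trans W$, then $\min\{\dist_W(g,\rho^V_W),\dist_V(g,\rho^W_V)\}\le\delta$. If $U\nest V$ and both $\rho^U_W$ and $\rho^V_W$ are defined, then $\dist_W(\rho^U_W,\rho^V_W)\le\delta$.
\item \textbf{(Bounded geodesic image.)} If $V\propnest W$ and $\dist_V(g,h)\ge\delta$, then all geodesics from $\pi_W(g)$ to $\pi_W(h)$ pass within $\delta$ of $\rho^V_W$.
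\item \textbf{(Large links.)} There are at most $\delta\dist_W(g,h)+\delta$ domains $V_i\propnest W$ such that each $U\propnest W$ with $\dist_U(g,h)>\delta$ is nested in some $V_i$.
\item \textbf{(Partial realisation.)} Given finitely many pairwise orthogonal $V_i$ and points $p_i\in\CC V_i$, some $x\in\Gamma$ satisfies $\dist_{V_i}(x,p_i)\le\delta$ for all $i$, and $\dist_W(x,\rho^{V_i}_W)\le\delta$ whenever $\rho^{V_i}_W$ is defined.
\end{enumerate}
\end{defn}

\begin{defn}[Hierarchically hyperbolic group]\label{defn:HHG}
The group $\Gamma$ is a \emph{HHG} if it has a weak structure satisfying the \textbf{uniqueness} axiom: for every $r\ge0$, the set
\[N_r=\{g\in\Gamma\mid\dist_W(1,g)\le r\text{ for all }W\in\frakS\}\]
is finite.
\end{defn}

\begin{rem}[Conventions]
This is equivalent to \cite[Definitions 3.1 and 3.2]{FMS}. There $\Gamma$ acts properly and coboundedly on a quasigeodesic space, which can be replaced by $\Gamma$ because an orbit map is an equivariant quasi-isometry. Measuring with the Hausdorff distance changes each quantity by at most $2\delta$. All axioms survive enlarging $\delta$, so we only ever check them up to uniform constants.
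\end{rem}

\subsection{Restoring the uniqueness axiom}
A weak structure can be completed by a quasimorphism which measures exactly what the structure misses. The proof combines the quasiline of \cite[Lemma 4.15]{ABO} with a product structure, as in \cite[Proposition 8.27]{HHS_II} and \cite[Proposition 5.14]{AHPZ}.

\begin{prop}\label{prop:add}
Let $\Gamma$ have a weak structure $\frakS$. Suppose that a homogeneous quasimorphism $\Psi\colon\Gamma\to\R^m$ is proper on every $N_r$, and coarsely onto on some $N_{r_0}$. Then $\Gamma$ is a HHG.
\end{prop}

\begin{proof}
We use induction on $m$. For $m=0$, properness is the uniqueness axiom. Otherwise let $\psi$ be the last coordinate of $\Psi$, with defect $D$ and $C$-dense image. Let $\CC L$ be the graph with vertex set $\Gamma$ in which distinct $g,h$ are adjacent if $|\psi(g^{-1}h)|\le2C+D+1$, and set $\pi_L(g)=\{g\}$. Along an edge, $\psi$ changes by at most $2C+2D+1$. Conversely, cut the interval between $\psi(g)$ and $\psi(h)$ into steps of length at most $1$, and approximate the division points by values of $\psi$; this gives $\dist_L(g,h)\le|\psi(g)-\psi(h)|+1$. So $\psi$ induces a quasi-isometry $\CC L\to\R$, and $\CC L$ is hyperbolic.

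Add to $\frakS$ the $\Gamma$-invariant domain $L$ and, for each $V\in\frakS$, a domain $V^+$ whose space is a point, with $gV^+=(gV)^+$. One should picture $V^+$ as the union of $V$ and $L$. For $V,W\in\frakS$, the new relations are
\[L\nest W^+,\qquad L\perp W,\qquad V,V^+\nest W^+\ \text{ if }V\nest W,\qquad V^+\perp W\ \text{ if }V\perp W.\]
Thus $V^+\trans W$ exactly when $\rho^V_W$ is defined, and we then set $\rho^{V^+}_W=\rho^V_W$. Nothing is transverse to or properly nested in $L$, so all other new sets $\rho$ lie in one-point spaces. These data are equivariant, with finitely many orbits of domains. We check the axioms.
\begin{itemize}
\item \textbf{Projections, nesting, and orthogonality.} The map $\pi_L$ is onto the vertices, and is Lipschitz because $\Gamma$ is finitely generated. The largest domain is $S^+$ (or $L$, if $\frakS$ is empty), and chains have at most $2\delta$ elements. Orthogonality follows from the displayed relations and the old axiom.
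\item \textbf{Containers.} Only those in $W^+$ are new. For $L$ take $W$. Let $V\nest W$. If $V$ has a container $Q$ in $W$, take $Q^+$ for $V$ and $Q$ for $V^+$. If not, take $L$ for $V$, while $V^+$ needs none.
\item \textbf{Consistency and bounded geodesic image.} Any bound on a distance in a one-point space holds trivially. Every other instance becomes an old one after erasing the signs $+$.
\item \textbf{Large links.} For $W^+$ use the family $\{W,L\}$, and for $L$ the empty family.
\item \textbf{Partial realisation.} Given a pairwise orthogonal family, omit $L$, and replace any $V^+$ by $V$ with an arbitrary point of $\CC V$. An old realisation point $x$ meets all requirements, except possibly being close to a prescribed vertex $p\in\CC L$. Choose $h\in N_{r_0}$ with $\psi(h)\sim\psi(p)-\psi(x)$. Then $xh$ works, since $\dist_L(xh,p)\sim0$ and $\dist_W(x,xh)=\dist_{x^{-1}W}(1,h)\le r_0$ for all $W\in\frakS$.
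\end{itemize}
In the new weak structure, $N_r$ is replaced by $N'_r=\{g\in N_r\mid\dist_L(1,g)\le r\}$. Let $\Psi'$ consist of the first $m-1$ coordinates of $\Psi$. It is proper on $N'_r$, because $\psi$ is bounded there. It is coarsely onto on $N'_r$ for large $r$, as one sees from the elements of $N_{r_0}$ which $\Psi$ maps near $\R^{m-1}\times\{0\}$. The inductive hypothesis now applies.
\end{proof}

\subsection{Domains detecting the centre}
In this subsection $(E,\frakS)$ is a HHG. If $a\in E$ is central, then $\dist_{gU}(1,a)=\dist_U(g^{-1},ag^{-1})$ for all $g\in E$ and $U\in\frakS$. The triangle inequality and the projections axiom therefore give
\begin{equation}\label{eq:central}
\bigl|\dist_{gU}(1,a)-\dist_U(1,a)\bigr|\le2\delta|g|.
\end{equation}

\begin{defn}
Let $A$ be a subset of the centre of $E$. A domain $U$ is \emph{$A$-active} if $\sup\{\dist_{gU}(1,a)\mid g\in E,\,a\in A\}=\infty$.
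\end{defn}

This only depends on the orbit of $U$. As there are finitely many orbits, there is an integer $C_A\ge0$ such that
\begin{equation}\label{eq:inactive}
\dist_W(1,a)\le C_A\quad\text{for all $a\in A$ and all $W$ which are not $A$-active.}
\end{equation}

\begin{lemma}\label{lem:count}
A domain which is $\nest$-maximal among the $A$-active ones has finite $E$-orbit.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be its orbit, which consists of maximal active domains, and put $M=(\delta C_A+\delta)^\delta$. We claim that, for each $a\in A$, the set
\[\mathcal O_a=\{V\in\mathcal O\mid\dist_V(1,a)>\delta\}\]
has at most $M$ elements. Start from the list $\{S\}$. In each round, replace every inactive $W$ on the list by the domains that the large links axiom provides for $W$ and the pair $1,a$; by \eqref{eq:inactive}, there are at most $\delta C_A+\delta$ of them. Throughout, each member of $\mathcal O_a$ stays nested in some member of the list. Chains have at most $\delta$ elements, so after $\delta$ rounds the list consists of at most $M$ domains, all active. By maximality it contains $\mathcal O_a$, which proves the claim.

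Now choose $V\in\mathcal O$ and $a\in A$ with $\dist_V(1,a)>2\delta M+\delta$. By \eqref{eq:central}, $gV\in\mathcal O_a$ whenever $|g|\le M$. If $\mathcal O$ were infinite, the sets $\{gV\mid|g|\le r\}$ would grow strictly with $r=0,1,2,\ldots$, so $\mathcal O_a$ would have at least $M+1$ elements.
\end{proof}

\begin{notn}\label{notn:U}
Given a central subgroup $K\le E$, let $\UU$ be the set of domains $U$ such that the $E$-orbit of $U$ is finite and $\pi_U(K)$ is unbounded. Since there are finitely many orbits, $\UU$ is finite, and the subgroup $E'$ fixing each $U\in\UU$ has finite index in $E$.
\end{notn}

\begin{prop}\label{prop:proper}
There is a homogeneous quasimorphism $\Phi=(\phi_U)_{U\in\UU}\colon E'\to\R^\UU$ which satisfies $|\phi_U(g)|\sim\dist_U(1,g)$ and is proper on $K\cap E'$.
\end{prop}

\begin{proof}
Let $U\in\UU$. As $E'$ has finite index, the projections axiom shows that $E'$ acts coboundedly on $\CC U$, and that $K\cap E'$ has unbounded orbits there. So Lemma~\ref{lem:busemann} provides $\phi_U$.

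Suppose that $\Phi$ is bounded on $A\subseteq K\cap E'$. If there were an $A$-active domain, then by Lemma~\ref{lem:count} there would be one with finite orbit, and $\pi_U(A)$ would be unbounded for some $U$ in that orbit. But then $U\in\UU$ and $\phi_U$ is unbounded on $A$, a contradiction. Hence $A\subseteq N_{C_A}$ by \eqref{eq:inactive}, and $A$ is finite by uniqueness.
\end{proof}

\subsection{Boundedness and hierarchical hyperbolicity}
We can now deduce Theorems~\ref{intro:iff} and~\ref{intro:bounded}.

\begin{thm}\label{thm:main}
Consider a central extension $1\to K\to E\to G\to1$, where $K$ is finitely generated.
\begin{enumerate}
\item Whenever $E$ is a HHG, the extension is bounded.
\item Whenever $G$ is a HHG and the extension is bounded, $E$ is a HHG.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Proposition~\ref{prop:proper} verifies the third condition of Proposition~\ref{prop:qm}.

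(2) The group $E$ is finitely generated, and $E\to G$ is a Lipschitz surjection. Composing the projections and actions of $G$ with this map gives a weak structure on $E$, in which each $N_r$ is a finite union of cosets of $K$, one of them being $K$. The quasimorphism from the second condition of Proposition~\ref{prop:qm} is proper and coarsely onto on every coset of $K$, hence on every $N_r$. So Proposition~\ref{prop:add} applies.
\end{proof}

\section{Quotients by central subgroups}\label{sec:quot}
Let $(E,\frakS)$ be a HHG and $K$ a finitely generated central subgroup. Take $\UU$, $E'$, and $\Phi$ from Notation~\ref{notn:U} and Proposition~\ref{prop:proper}. Call a domain \emph{unbounded} if its space is, and let $\VV$ be the $E'$-invariant set of unbounded domains outside $\UU$. The spaces of the bounded domains have uniformly bounded diameter, as there are finitely many orbits. Also, no domain is properly nested in one of its translates, as chains are finite.

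\subsection{The remaining domains}
The first three items below correspond to \cite[Lemma 3.11]{FMS} and its proof, from which we also borrow the maximal orthogonal family used for the fourth.

\begin{lemma}\label{lem:rest}
The following hold.
\begin{enumerate}
\item $K$ fixes each unbounded domain. In particular $K\le E'$.
\item No unbounded domain is properly nested in, or transverse to, a member of $\UU$.
\item There is a constant $C$ bounding the diameter of every $K$-orbit in $\CC V$, for every $V\in\VV$.
\item For each $v\in\R^\UU$ there is $h\in E'$ with $\Phi(h)\sim v$ and $\dist_V(1,h)\sim0$ for all $V\in\VV$, uniformly in $v$ and $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $V$ is unbounded and $kV\ne V$ for some $k\in K$. Apply partial realisation to $\{V,kV\}$ if these are orthogonal, and to $\{V\}$ if they are transverse. This gives elements $g_n$ with $\dist_V(1,g_n)\to\infty$ and $\dist_{kV}(1,g_n)$ bounded. However,
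\[\dist_V(1,g_n)=\dist_{kV}(k,g_nk)\le\dist_{kV}(1,g_n)+2\delta|k|.\]

(2) If $V$ were such a domain for $U\in\UU$, then by (1) the group $K$ would preserve the bounded set $\rho^V_U$. But its orbits in $\CC U$ are unbounded.

(3) By Lemma~\ref{lem:count} and \eqref{eq:central}, the maximal $K$-active domains belong to $\UU$. So no $V\in\VV$ is $K$-active, by (2). Now \eqref{eq:inactive} gives $\dist_V(g,kg)=\dist_{g^{-1}V}(1,k)\le C_K$ for all $g\in E$ and $k\in K$, and $\pi_V(E)$ is $\delta$-dense.

(4) By (2), the members of $\UU$ are pairwise orthogonal, and $\nest$-minimal among unbounded domains. Extend $\UU$ to a maximal family $\WW$ with these two properties. It is finite, as is every pairwise orthogonal family \cite[Lemma 2.1]{HHS_II}. Each $V\in\VV-\WW$ properly contains, or is transverse to, some $W\in\WW$: otherwise $V$ is orthogonal to all of $\WW$, and a minimal unbounded domain nested in $V$ could be added to $\WW$.

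Fix points $p_W\in\CC W$ for $W\in\WW-\UU$. Each $\phi_U$ is homogeneous and non-zero, so given $v$ we can pick $g_U\in E'$ with $\phi_U(g_U)\sim v_U$, and then $p_U\in\pi_U(g_U)$. Realise $(p_W)_{W\in\WW}$ by an element $x_v$, which we move into $E'$ at a bounded cost. Then $\Phi(x_v)\sim v$. For $V\in\VV$, the set $\pi_V(x_v)$ is uniformly close to $p_V$ or to some $\rho^W_V$, and neither depends on $v$. Hence $h=x_0^{-1}x_v$ works.
\end{proof}

\subsection{The structure on the quotient}

\begin{thm}\label{thm:quotient}
The group $\Gamma=E'/K$ is a HHG.
\end{thm}

\begin{proof}
\textbf{Step 1: a weak structure.} As in \cite[Theorem 3.15]{FMS}, we use $K$-orbits $[W]$ of domains as the new domains. Declare two orbits to be nested if \emph{some} representatives are nested, and orthogonal if \emph{all} pairs of representatives are orthogonal. Nesting is a partial order, and $V\propnest W$ implies $[V]\propnest[W]$, because no domain is properly nested in a translate of itself. Each $V\in\VV$ is fixed by $K$, so its relation to any $W$ is the same as that of $[V]$ to $[W]$.

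For $W\notin\VV$, let $\CC[W]$ be a point. For $V\in\VV$, let $\CC[V]$ be the graph whose vertices are the $K$-orbits in $\CC V$, two being adjacent if they contain points at distance at most $1$. By Lemma~\ref{lem:rest}(3), the natural map $q_V\colon\CC V\to\CC[V]$ satisfies
\[\dist(q_Vx,q_Vy)-1\le\dist(x,y)\le(C+1)\,\dist(q_Vx,q_Vy)+C.\]
So the maps $q_V$ are uniform quasi-isometries, and the graphs are uniformly hyperbolic. Set $\pi_{[V]}(gK)=q_V(\pi_V(g))$ and $\rho^{[W]}_{[V]}=q_V(\rho^W_V)$; by equivariance, these do not depend on the representatives. The group $\Gamma$ is finitely generated and acts on these data, with finitely many orbits of domains. We check the axioms.
\begin{itemize}
\item \textbf{Projections, consistency, and bounded geodesic image.} The non-trivial instances only measure distances in domains from $\VV$. They follow from the old axioms through the maps $q_V$, using that $E'$ has finite index and, for the last axiom, stability of quasigeodesics.
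\item \textbf{Nesting and orthogonality.} If $[V]\nest[W]$, then every representative of $[V]$ is nested in some representative of $[W]$. So chains lift, and orthogonality passes to nested domains. Orthogonal orbits are incomparable by definition, and $[S]$ is the largest domain.
\item \textbf{Containers.} Choose representatives $V\nest W$. An orbit which is nested in $[W]$ and orthogonal to $[V]$ has a representative nested in $W$, and this is orthogonal to $V$. Hence the orbit of the old container works.
\item \textbf{Large links.} If $W\in\UU$, use the empty family, by Lemma~\ref{lem:rest}(2). Otherwise $\dist_W$ is bounded by a uniform affine function of $\dist_{[W]}$, and we use the orbits of the old family.
\item \textbf{Partial realisation.} Any representatives of pairwise orthogonal orbits are pairwise orthogonal. Coarsely lift the given points through the maps $q_V$, choosing arbitrary points for the domains outside $\VV$. Then realise them in $E$, and move the resulting element into $E'$ at a bounded cost.
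\end{itemize}

\par\medskip
\textbf{Step 2: the missing directions.} Let $P\le\R^\UU$ be the span of $\Phi(K)$. Since $\Phi(kg)=\Phi(k)+\Phi(g)$ for $k\in K$, the map $\Phi$ descends to a homogeneous quasimorphism $\Psi\colon\Gamma\to\R^\UU/P$. By Lemma~\ref{lem:rest}(4), $\Psi$ is coarsely onto on one of the sets $N_r\subseteq\Gamma$.

It remains to see that a set $B\subseteq N_r$ on which $\Psi$ is bounded must be finite. As $\Phi(K)$ is coarsely dense in $P$, we can lift $B$ to a subset of $E'$ on which $\Phi$ is bounded. On this lift the functions $\dist_W(1,\cdot)$ are uniformly bounded: for $W\in\UU$ by Proposition~\ref{prop:proper}, for $W\in\VV$ because $B\subseteq N_r$, and for all other $W$ because their spaces are uniformly bounded. So the lift is finite, by uniqueness in $E$. Proposition~\ref{prop:add} now shows that $\Gamma$ is a HHG.
\end{proof}

\end{document}
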